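# Second-order gradient recovery and sharp supercloseness for the partially penalized immersed finite element method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Yang and Zhang proved that a gradient recovered from the partially penalized immersed finite element (PPIFE) solution converges with order $3/2$ on mildly structured meshes, for solutions that are piecewise in $H^3\cap W^{2,\infty}$. We construct a linear recovery operator with a bounded stencil that attains the optimal order $2$. It needs no mesh symmetry and only piecewise $H^3$ regularity. It uses ten precomputed correctors, which do not depend on the load. We also determine the order of supercloseness on Cartesian meshes: it is exactly $1+1/p$ in $W^{1,p}$ for $1<p\le\infty$. In particular, $3/2$ is sharp in the energy norm. An $\mathcal O(h^2|\log h|)$ maximum-norm error estimate is obtained along the way.

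## 1. Introduction

Immersed finite element (IFE) methods solve interface problems on meshes that ignore the interface, by building the jump conditions into the shape functions [17]. The PPIFE method of Lin, Lin and Zhang [18] adds consistency and penalty terms on the cut edges. Its optimal energy-norm convergence was proved in [18] and extended to piecewise $H^2$ solutions in [14]. Second-order convergence in the maximum norm has been observed numerically, but we have not found a proof.

For smooth coefficients, gradient recovery is well understood on meshes whose neighbouring triangles nearly form parallelograms [3, 24, 25]. On general meshes, superconvergence has been obtained by smoothing or by fitting on a coarser mesh [4, 16, 21]. For interface problems, the closest work is that of Guo, Yang and Zhang [11]. Under a parallelogram condition, and for $u$ piecewise in $H^3\cap W^{2,\infty}$, they bound both $\|u_h-u_I\|_h$ and the error of the recovery operator of [9] by $\mathcal O(h^{3/2})$ at best. The same order is proved for the unfitted Nitsche method in [10]. See [22] for fitted meshes and [12] for a survey. We know of no better rate for recovery from linear elements in two-dimensional interface problems.

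The purpose of this paper is to decide whether $3/2$ can be improved. The answer has two parts.

1. For the recovered gradient it can. On quasi-uniform meshes without any symmetry, we construct $R_h$ such that
$$\|\nabla u-R_hu_h\|_{0,\Omega}\le Ch^2\|u\|_{3,\Omega^-\cup\Omega^+}$$
(Theorem 3.9). No post-processing of $u_h$ does better in this class (Example 4.2).
2. For supercloseness it cannot. On Cartesian meshes the order $3/2$ holds under $H^3$ regularity alone (Theorem 3.8). It is attained by a piecewise smooth solution for every smooth closed interface (Example 4.1).

Three observations drive the analysis. First, the consistency error is, up to $\mathcal O(h^2)$, a combination of ten fixed fields whose coefficients are derivatives of $u$. Second, the discrete responses to these fields, which we call correctors, are $\mathcal O(h^2)$ in BMO. Third, by the div-curl lemma, this is exactly what is needed to move an $H^1$ coefficient through the discrete solution operator. The result is an expansion of $u_h-u_I$ whose leading term can be included in a least-squares fit.

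Several ingredients are borrowed. Correctors and their stream functions come from homogenization [15]. Finite element solutions of polynomial problems were used to study superconvergence on periodic meshes in [2]. BMO estimates for conforming elements appear in [6, 7], and the hole-filling argument is Widman's [23]. The fit modifies polynomial preserving recovery [25].

Section 2 describes the problem and the method. Section 3 contains the analysis, Section 4 gives two examples that establish sharpness, and Section 5 concludes.

## 2. Preliminary

### 2.1. Elliptic interface problem

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygon, not necessarily convex or simply connected. A simple closed $C^2$ curve $\Gamma\subset\Omega$ separates it into $\Omega^+$ and $\Omega^-$. Put $\Omega_*=\Omega^-\cup\Omega^+$. Let $\beta=\beta^\pm$ on $\Omega^\pm$, where $\beta^\pm\ge\beta_0>0$ are Lipschitz on $\overline\Omega$. We consider
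$$-\nabla\cdot(\beta\nabla u)=f\ \text{ in }\Omega_*,\qquad u=0\ \text{ on }\partial\Omega,\qquad [u]=[\beta\partial_nu]=0\ \text{ on }\Gamma. \tag{2.1}$$

Let $d$ be the signed distance to $\Gamma$, positive in $\Omega^+$. Fix $\delta>0$ such that $\{|d|\le3\delta\}\subset\Omega$ is a tubular neighbourhood on which $d$ is $C^2$. There, $x^*=x-2d\nabla d$ is the mirror image of $x$.

We write $\|\cdot\|_A$ for the $L^2(A)$ norm and omit $A=\Omega$. Piecewise Sobolev norms on $\Omega_*$ are $\|\cdot\|_{k,p,*}$, with $p=2$ omitted. The Stein extensions of $u|_{\Omega^\pm}$ are $u^\pm$. Functions in $H^1_0(\Omega)$ are extended by zero. We set $\nabla^\perp=(-\partial_2,\partial_1)$ and
$$[w]_{BMO(A)}=\sup_{B_r\subset A}\ r^{-1}\inf_{c\in\mathbb R}\|w-c\|_{B_r},$$
where $B_r$ is a disc of radius $r$. If $A$ is omitted, it is $\mathbb R^2$. The disc concentric with $B$ and $k$ times as large is $kB$. The radius $r_0$ is small and depends only on $\Omega$ and $\Gamma$.

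Let $\mathcal T_h$ be a quasi-uniform triangulation with maximal diameter $h$. An edge or element is an *interface* edge or element if it has vertices in both $\Omega^+$ and $\Omega^-$. Otherwise it is *regular*. We make the usual assumption (cf. [14]):

**(H)** Every interface edge meets $\Gamma$ once, and no interface element has an obtuse angle.

Throughout, $h$ is sufficiently small. Constants in $\lesssim$ may depend on $\Omega$, $\Gamma$, $\beta$, the mesh constants and the parameters of the method. They do not depend on $h$ or on how $\Gamma$ cuts the mesh.

Let $S$ be the union of the elements that meet $\Gamma$, and let $\omega_T$ be the union of $T$ and its edge neighbours. The trace theorem gives, for fixed $k$,
$$\|w\|_{L^p(\{|d|\le kh\})}\lesssim h^{1/p}\|w\|_{1,p,*}. \tag{2.2}$$

Let $X_h\subset H^1_0(\Omega)$ be the continuous piecewise linear space, and $I_h$ the piecewise linear nodal interpolation. Let $Y_h$ be the space of piecewise constant vector fields. A hat denotes the elementwise mean.

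### 2.2. Partially penalized immersed finite element method

An interface element $T$ has two cut points $z_1,z_2\in\Gamma\cap\partial T$, each lying on an interface edge or at a vertex. Let $L_T$ be the affine function that vanishes at $z_1,z_2$, has unit gradient $n_T$, and has the sign of $d$ at the vertices. Then
$$|L_T-d|\lesssim h^2,\qquad |n_T-\nabla d|\lesssim h\qquad\text{on }T. \tag{2.3}$$
Indeed, Rolle's theorem on the chord gives these bounds up to the sign of $L_T$. The wrong sign would force $d=\mathcal O(h^2)$ at all three vertices, which is impossible since $|\nabla d|=1$.

Let $\beta_T^\pm$ be the values of $\beta^\pm$ at some point of $T$. An IFE function on $T$ is continuous, is affine on each side of $\{L_T=0\}$, and satisfies $\beta_T^+n_T\cdot\nabla v^+=\beta_T^-n_T\cdot\nabla v^-$. The space $V_h$ consists of the functions that are of this form on interface elements, affine on regular elements, continuous at the nodes, and zero on $\partial\Omega$.

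For $v\in V_h$, let $\bar v\in X_h$ have the same nodal values. Let $u_I\in V_h$ be the nodal interpolant of $u$. The next lemma is a form of the unisolvence result of [14].

**Lemma 2.1.** *Let $L_T^+=\max(L_T,0)$, $\psi_T=L_T^+-I_hL_T^+$ and $\kappa_T=n_T\cdot\nabla I_hL_T^+$. Then $0\le\kappa_T\le1$, and on $T$*
$$v=\bar v+\frac{(\beta_T^--\beta_T^+)\,n_T\cdot\nabla\bar v}{(1-\kappa_T)\beta_T^++\kappa_T\beta_T^-}\,\psi_T. \tag{2.4}$$

*Proof.* Continuity gives $v=\bar v+c\psi_T$, and the flux condition gives the stated $c$.

Replacing $L_T$ by $-L_T$ replaces $\kappa_T$ by $1-\kappa_T$. So we may assume that $L_T>0$ at only one vertex $A$. Let $P$ be the foot of the altitude from $A$. Then
$$\kappa_T=L_T(A)\bigl(L_T(A)-L_T(P)\bigr)/|A-P|^2.$$
By (H), $P$ lies on the opposite edge, so $L_T(P)\le0$. Hence both factors lie in $[0,|A-P|]$. ∎

Consequently $|\nabla v|\simeq|\nabla\bar v|$ and $|v-\bar v|\lesssim h|\nabla\bar v|$ pointwise, and $v=\bar v$ on regular edges.

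The PPIFE solution $u_h\in V_h$ satisfies $a_h(u_h,v)=(f,v)$ for all $v\in V_h$, where
$$a_h(w,v)=\sum_T\int_T\beta\nabla w\cdot\nabla v+\sum_e\int_e\Bigl(-\{\beta\nabla w\cdot n_e\}[v]+\epsilon\{\beta\nabla v\cdot n_e\}[w]+\frac{\sigma_e}{|e|}[w][v]\Bigr).$$
The second sum runs over the interface edges, $\epsilon\in\{-1,0,1\}$, and the $\sigma_e>0$ are bounded. Elementwise integration by parts gives $a_h(u,v)=(f,v)$.

The energy norm
$$\|v\|_h^2=\sum_T\|\beta^{1/2}\nabla v\|_T^2+\sum_e\sigma_e|e|^{-1}\|[v]\|_e^2$$
is equivalent to $\|\nabla\bar v\|^2$. As in [11, 18], we take $\epsilon=1$ or $\sigma_e$ large enough, so that $a_h(v,v)\gtrsim\|v\|_h^2$.

By (2.4) there is a linear map $\mathcal A:Y_h\to Y_h$ with
$$a_h(w,v)=(\mathcal A\nabla\bar w,\nabla\bar v),\qquad (\mathcal AZ)|_T=\sum_{T'\subset\omega_T}A_{TT'}Z|_{T'}. \tag{2.5}$$
The matrices $A_{TT'}$ are uniformly bounded, and $\mathcal AZ=\hat\beta Z$ outside $S$.

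For $F\in Y_h$, define $\chi[F]\in X_h$ by
$$(\mathcal A\nabla\chi[F],\nabla v)=(F,\nabla v)\qquad\forall v\in X_h.$$
Coercivity gives $\|\nabla\chi[F]\|\lesssim\|F\|$.

## 3. Superconvergence Analysis

### 3.1. Residual and correctors

**Definition 3.1.** For $F\in Y_h$, let $N(F)$ be the least $N$ such that
$$\|F\|_\infty\le Nh,\qquad |(F,\Psi)|\le Nh^2\|\Psi\|_{1,1,*}\quad\forall\,\Psi\in W^{1,1}(\Omega_*)^2.$$

We first extend the interpolation error to pairs $w=(w^+,w^-)$ of $C^1$ functions that need not satisfy the jump conditions. Put $[\![w]\!]=w^+-w^-$ and
$$m_T(w)=\sum_\pm\Bigl(\|\nabla(w^\pm-I_hw^\pm)\|_{L^\infty(T)}+h\|\nabla w^\pm\|_{L^\infty(T)}\Bigr).$$

On a regular element with vertices in $\overline{\Omega^s}$, let $p^+=p^-=I_hw^s$. On an interface element, let $p^\pm$ be the affine functions that equal $w^\pm$ at the vertices in $\overline{\Omega^\pm}$ and satisfy
$$[\![p]\!](z_i)=[\![w]\!](z_i)\quad(i=1,2),\qquad [\![\beta_T\,n_T\cdot\nabla p]\!]=[\![\beta\nabla w\cdot\nabla d]\!](z_1).$$
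These functions exist, are unique, and obey
$$|\nabla(w^\pm-p^\pm)|+h^{-1}|w^\pm-p^\pm|\lesssim m_T(w)\qquad\text{on }T. \tag{3.1}$$

To see this, put $o^\pm=p^\pm-I_hw^\pm$. The conditions at $z_1,z_2$ say that $[\![o]\!]=l+cL_T$. Here $l$ is affine, $n_T\cdot\nabla l=0$, and $l=[\![w-I_hw]\!]$ at $z_1,z_2$. The mean value theorem gives $|\nabla l|+h^{-1}|l|\lesssim m_T(w)$. The nodal conditions give $o^-=o_0-cI_hL_T^+$, where $o_0$ is affine, equals $-l$ at the vertices in $\Omega^+$, and vanishes at the other vertices. By (2.3), the flux condition becomes
$$\bigl((1-\kappa_T)\beta_T^++\kappa_T\beta_T^-\bigr)c=\mathcal O(m_T(w)).$$
This determines $c$ and proves (3.1).

On $T$, define $\eta_T(w)=w^s-p^{s'}$, where $s$ is the sign of $d$ and $s'$ is the sign of $L_T$. On a regular element $s'$ is immaterial. We extend $\eta_T(w)$ by zero and differentiate it piecewise.

The true and discrete sides differ only within $\{|d|\lesssim h^2\}\cap T$. This set has area $\mathcal O(h^3)$, and $|\nabla\eta_T(w)|\lesssim h^{-1}m_T(w)$ on it. Hence $\|\nabla\eta_T(w)\|_{L^1(T)}\lesssim h^2m_T(w)$. On interface edges the two sides agree, so (3.1) applies there.

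Inserting (2.4) into $a_h$, we obtain an explicit field $F_T(w)\in Y_h$, linear in $w$, with
$$a_h(\eta_T(w),v)=(F_T(w),\nabla\bar v),\qquad |F_T(w)|\lesssim m_T(w). \tag{3.2}$$
If $T\subset S$, this field is supported in $\omega_T\cap S$. Otherwise $T\subset\Omega^s$ for some $s$, and $F_T(w)$ is the mean of $\beta\nabla(w^s-I_hw^s)$ on $T$ and zero elsewhere.

Let $j=(s,\gamma)$ range over the ten indices with $s\in\{+,-\}$ and $1\le|\gamma|\le2$. Let $x_T$ be the barycentre of $T$. Let $q_{j,T}$ be the pair whose $s$-component is $(x-x_T)^\gamma/\gamma!$ and whose other component is zero. The *correctors* are
$$\chi_j=\chi[F_j],\qquad F_j=\sum_TF_T(q_{j,T}).$$
They do not depend on $u$ or $f$.

Let $\xi^s=1$ on $\Omega^s$ and $\xi^s=\max(1-2|d|/\delta,0)$ on the other side. Let $x^s$ be whichever of $x,x^*$ lies in $\overline{\Omega^s}$. Put
$$g_j(x)=\xi^s(x)\,\partial^\gamma u^s(x^s),$$
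so that $\|g_j\|_{H^1(\Omega)}\lesssim\|u\|_{3,*}$.

**Lemma 3.2.** *Let $u\in H^3(\Omega_*)$ or $u\in W^{2,\infty}(\Omega_*)$, and put $F(u)=\sum_TF_T(u^+,u^-)$. Then $\bar u_h-I_hu=\chi[F(u)]$, and*
$$N(F_j)\lesssim1,\qquad N(F(u))\lesssim\|u\|_{2,\infty,*},\qquad \Bigl\|F(u)-\sum_j\hat g_jF_j\Bigr\|\lesssim h^2\|u\|_{3,*}. \tag{3.3}$$

*Proof.* The jump conditions give $\eta_T(u^+,u^-)=u-u_I$ on $T$. Since $a_h(u_h-u_I,v)=a_h(u-u_I,v)$, the first claim follows.

Let $F=F_j$, or let $F=F(u)$ with $\|u\|_{2,\infty,*}=1$. Then $|F|\lesssim h$ by (3.2). On $\Omega^s\setminus S$, $F$ is the elementwise mean of $\beta\nabla\theta^s$, where $\theta^s$ is the interpolation error of $u^s$, of $x^\gamma/\gamma!$, or of $0$. The function $\theta^s$ is continuous, with $|\theta^s|\lesssim h^2$ and $|\nabla\theta^s|\lesssim h$. Therefore
$$(F,\Psi)=\sum_s\int_{\Omega^s}\beta\nabla\theta^s\cdot\Psi+\mathcal O\bigl(h\|\Psi\|_{L^1(S)}\bigr)+\mathcal O\bigl(h\|\Psi-\hat\Psi\|_{L^1(\Omega\setminus S)}\bigr).$$
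Each term is $\mathcal O(h^2\|\Psi\|_{1,1,*})$. For the first, integrate by parts and use the $W^{1,1}$ trace theorem. For the other two, use (2.2) and Poincaré's inequality.

For the last bound, let $\tilde g_j=\partial^\gamma u^s$, and let $q_T$ be the combination of the $q_{j,T}$ whose coefficients are the means of $\tilde g_j$ on $T$. The first and second derivatives of $u^\pm-q_T^\pm$ have mean zero on $T$. The Poincaré and Sobolev inequalities give $m_T(u-q_T)\lesssim h\sum_\pm|u^\pm|_{3,T}$. Thus
$$\Bigl\|F(u)-\sum_TF_T(q_T)\Bigr\|\lesssim h^2\|u\|_{3,*}.$$
The means of $\tilde g_j$ on neighbouring elements differ by $\mathcal O(|\tilde g_j|_{1,\omega_T})$. So, with an error of the same order, $\sum_TF_T(q_T)$ may be replaced by $\sum_j\hat{\tilde g}_jF_j$.

Finally, $F_j$ vanishes outside $\Omega^s\cup S$, and $\tilde g_j-g_j\in H^1(\Omega)$ vanishes on $\Omega^s$. Poincaré's inequality along normals gives $\|\tilde g_j-g_j\|_S\lesssim h\|u\|_{3,*}$, which completes the proof. ∎

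The next lemma concerns only the continuous problem. It uses two standard regularity results.

- If $z\in H^1$ and $\nabla\cdot(\beta\nabla z)\in L^2$, then $z$ is locally piecewise $H^2$ up to $\Gamma$, with the usual interior estimate [19, Chapter 4].
- On a Lipschitz polygon, $\|w\|_{W^{2,4/3}}\lesssim\|\Delta w\|_{L^{4/3}}$ for $w\in H^1_0(\Omega)$ [8, Chapter 4].

**Lemma 3.3.** *Let $\varphi\in L^2(B_r)$ have mean zero on $B_r$ and vanish elsewhere. If $z\in H^1_0(\Omega)$ solves $-\nabla\cdot(\beta\nabla z)=\varphi$ in $\Omega$, then $\|z\|_{2,1,*}\lesssim r\|\varphi\|_{B_r}$.*

*Proof.* Poincaré's inequality on $B_r$ gives $\|\nabla z\|\lesssim r\|\varphi\|_{B_r}$. We claim that every disc $B$ of radius $t$ satisfies
$$\|D^2z\|_{L^1(B\cap\Omega_*)}\lesssim\|\nabla z\|_{2B}+t\|\varphi\|_{2B}. \tag{3.4}$$
By covering, it suffices to take $t\le r_0$. If $\frac32B\subset\Omega$, use the scaled interior estimate and Hölder's inequality. Otherwise $2B$ misses $\Gamma$, and $\|z\|_{2B}\lesssim t\|\nabla z\|_{2B}$ because $z$ vanishes on a fixed fraction of $2B$. In that case, apply the $W^{2,4/3}$ estimate to $z$ times a cutoff for $B\subset2B$, and use Hölder's inequality. This proves (3.4).

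Now let $B_t$ be concentric with $B_r$, and put $E(t)=\|\nabla z\|^2_{\mathbb R^2\setminus B_t}$. For $r\le t\le r_0$, let $A=B_{4t}\setminus B_t$. Let $\zeta$ be a cutoff equal to $0$ on $B_t$ and to $1$ outside $B_{2t}$.

If $B_{2t}\subset\Omega$, let $c$ be the mean of $z$ on $A$. Otherwise let $c=0$; then $z$ vanishes on a fixed fraction of $A$, by the exterior cone condition. In both cases $\|z-c\|_A\lesssim t\|\nabla z\|_A$. Also $c+\zeta(z-c)$ belongs to $H^1_0(\Omega)$ and is orthogonal to $\varphi$. Testing with it gives
$$E(4t)\le C\bigl(E(t)-E(4t)\bigr).$$
As $\Omega$ is bounded, it follows that $E(t)\lesssim(r/t)^{2\mu}\|\nabla z\|^2$ for some $\mu>0$ and all $t\ge r$.

Apply (3.4) to $B_{2r}$, and to boundedly many discs of radius $t/4$ covering each annulus $B_{2t}\setminus B_t$, $t=2r,4r,\dots$. The resulting geometric series converges, which proves the lemma. ∎

**Theorem 3.4.** *If $N(F)\le1$, then $\chi=\chi[F]$ satisfies*
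$$[\chi]_{BMO}\lesssim h^2,\qquad\|\nabla\chi\|_\infty\lesssim h,\qquad\|\chi\|_\infty\lesssim h^2|\log h|. \tag{3.5}$$
*Moreover, for concentric discs centred in $\overline\Omega$ with $4h\le t\le r_0$,*
$$\|\nabla\chi\|_{B_t}\lesssim h^2+\|F\|_{B_{4t}}. \tag{3.6}$$

*Proof. Step 1: duality.* Put
$$\Lambda=h+\|\nabla\chi\|_\infty,\qquad\Sigma=\mathcal A\nabla\chi-F,\qquad G=\beta\nabla\chi-\Sigma.$$
Then $\Sigma\perp\nabla X_h$ and $|\Sigma|\lesssim\Lambda$. By (2.5), $|\beta\nabla\chi-\mathcal A\nabla\chi|\lesssim\Lambda1_S+h\Lambda$. With (2.2) and Definition 3.1, this gives
$$|(G,\Psi)|\lesssim h\Lambda\|\Psi\|_{1,1,*}. \tag{3.7}$$

Take $\varphi,z$ as in Lemma 3.3, and let $\Pi$ be the Scott–Zhang operator [20]. We have $\|\nabla(z-\Pi z)\|_{L^1}\lesssim h\|z\|_{2,1,*}$. This is the approximation property on patches that miss $\Gamma$, and it follows from local stability and (2.2) on the others. Hence
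$$|(\chi,\varphi)|=\bigl|(G,\nabla z)+(\Sigma,\nabla(z-\Pi z))\bigr|\lesssim h\Lambda\,r\|\varphi\|_{B_r}.$$
Therefore
$$[\chi]_{BMO}\lesssim h\Lambda. \tag{3.8}$$

*Step 2: a Caccioppoli inequality.* Let $c$ be a constant, with $c=0$ unless $B_{4t}\subset\Omega$. We show that
$$\|\nabla\chi\|_{B_t}\lesssim t^{-1}\|\chi-c\|_{B_{4t}\setminus B_t}+\|F\|_{B_{4t}}. \tag{3.9}$$
Let $0\le\zeta\le1$ equal $1$ on $B_{2t}$ and $0$ outside $B_{3t}$, with $|\nabla\zeta|\lesssim t^{-1}$. Put $w=\chi-c$, $w_1=I_h(\zeta w)$ and $w_2=I_h(\zeta w_1)$. Both $w_1$ and $w_2$ belong to $X_h$.

On $T$, set $\zeta_T=\max_T\zeta$. Set $m=t^{-1}\|w\|_{L^\infty(\omega_T)}$ if $\zeta$ is not constant on $\omega_T$, and $m=0$ otherwise. Inverse estimates give $\|m\|\lesssim t^{-1}\|w\|_{B_{4t}\setminus B_t}$. Since $|\zeta-\zeta_T|\lesssim h/t$ on $\omega_T$, we have on $T$
$$\zeta_T\mathcal A\nabla w=\mathcal A\nabla w_1+\mathcal O(m),\qquad\nabla w_2=\zeta_T\bigl(\nabla w_1+\mathcal O(m)\bigr).$$
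Insert these into $(\mathcal A\nabla w,\nabla w_2)=(F,\nabla w_2)$ and use coercivity:
$$\|\nabla w_1\|^2\lesssim\bigl(\|m\|+\|F\|_{B_{4t}}\bigr)\bigl(\|\nabla w_1\|+\|m\|\bigr).$$
As $\nabla w_1=\nabla\chi$ on $B_t$, (3.9) follows.

*Step 3: absorption.* Put $E(t)=\|\nabla\chi\|_{B_t}^2$. If $B_{4t}\not\subset\Omega$, then $\chi$ vanishes on a fixed fraction of $B_{8t}\setminus B_t$. Otherwise $c$ is at our disposal. In either case, (3.9) yields the two bounds
$$E(t)\lesssim[\chi]_{BMO}^2+\|F\|^2_{B_{4t}},\qquad E(t)\le C\bigl(E(8t)-E(t)\bigr)+Ch^2t^2. \tag{3.10}$$
The second gives $E(t)\le\vartheta E(8t)+h^2t^2$ with $\vartheta<1$. Iterate it $k$ times from $t=4h$, and then use the first bound and (3.8):
$$E(4h)\le C\vartheta^kh^2\Lambda^2+C_kh^4.$$
Centring the discs in an element where $|\nabla\chi|$ is largest, we get $\Lambda^2\le C\vartheta^k\Lambda^2+C_kh^2$. A fixed large $k$ gives $\Lambda\lesssim h$.

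Now (3.8) and (3.10) prove (3.6) and the first two bounds in (3.5). For the third, compare the means of $\chi$ on concentric dyadic discs, from radius $h$ up to twice the diameter of $\Omega$. There are $\mathcal O(|\log h|)$ steps, each of size $\mathcal O(h^2)$. The first mean is within $\mathcal O(h^2)$ of the value at the centre. The last is $\mathcal O(h^2)$, because $\chi=0$ outside $\Omega$. ∎

Cover $\overline\Omega$ by finitely many discs $D$ of radius at most $r_0$, such that $\Omega\cap3D$ is either $3D$ or a sector of it. Part (a) of the next lemma is the discrete Helmholtz decomposition of [1], followed by a standard conforming correction.

**Lemma 3.5.** (a) *Let $Z\in Y_h$ be orthogonal to $\nabla X_h$. On the elements meeting $2D$ there is a continuous piecewise quadratic $\tau_Z$ such that $\nabla^\perp\tau_Z$ has elementwise mean $Z$. On each $T$, $|\nabla\tau_Z|$ is at most a constant times the maximum of $|Z|$ over the elements touching $T$.*

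(b) *If $N(F)\le1$ and $\Sigma=\mathcal A\nabla\chi[F]-F$, then $[\tau_\Sigma]_{BMO(\Omega\cap D)}\lesssim h^2$.*

*Proof.* (a) On each element choose an affine $\tau$ with $\nabla^\perp\tau=Z$, matching the values at edge midpoints. The obstruction around an interior node is $\pm(Z,\nabla\lambda)=0$, where $\lambda$ is its hat function. Since $\Omega\cap3D$ is simply connected, the choice is consistent.

At each vertex, give $\tau_Z$ the value of $\tau$ from one adjacent element. On each edge, give it the same mean as $\tau$. The divergence theorem shows that the elementwise means of the gradient are preserved. The bound follows by scaling.

(b) Let $B=B_r\subset\Omega\cap D$, and let $\varphi\in L^2(B)$ have mean zero. By the solvability of the divergence equation on a disc, there is $\Psi\in H^1_0(B)^2$ with $\operatorname{curl}\Psi=\varphi$ and $\|\nabla\Psi\|\lesssim\|\varphi\|_B$.

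If $B$ meets $\Gamma$, then $2B\subset\Omega\cap2D$. The inverse trace theorem [8, Chapter 1], with scaling and a cutoff, gives $\Theta\in H^2_0(2B)$ such that $\partial_n\Theta=\Psi\cdot n$ on $\Gamma$ and $\|D^2\Theta\|\lesssim\|\nabla\Psi\|$. In this case replace $\Psi$ by $\Psi-\nabla\Theta$, which has the same curl.

Thus $\Psi\cdot n=0$ on $\Gamma$, and $\|\Psi\|_{1,1,*}\lesssim r\|\varphi\|_B$. With $\chi=\chi[F]$ and $G$ as in (3.7),
$$-\int_B\tau_\Sigma\varphi=(\nabla^\perp\tau_\Sigma-\Sigma,\Psi-\hat\Psi)-(G,\Psi)-(\chi-c,\nabla\cdot(\beta\Psi))$$
for any constant $c$. No term on $\Gamma$ appears, because $\Psi\cdot n=0$ there. Each of the three terms is $\mathcal O(h^2r\|\varphi\|_B)$. For the first, use $|\nabla\tau_\Sigma|+|\Sigma|\lesssim h$ and Poincaré's inequality. For the second, use (3.7). For the third, use the BMO bound in (3.5). ∎

We now use the theorem of Coifman, Lions, Meyer and Semmes [5], combined with $\mathcal H^1$–BMO duality. For $g,v\in H^1(\mathbb R^2)$, and $w\in BMO$ bounded where the Jacobian is nonzero,
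$$\Bigl|\int w\,\nabla g\cdot\nabla^\perp v\Bigr|\lesssim[w]_{BMO}\|\nabla g\|_{\mathbb R^2}\|\nabla v\|_{\mathbb R^2}. \tag{3.11}$$
We also use Jones's theorem [13]: a BMO function on a bounded Lipschitz domain extends to $\mathbb R^2$ with a comparable seminorm.

**Lemma 3.6.** *If $N(F)\le1$ and $g\in H^1(\Omega)$, then*
$$\|\nabla\chi[\hat gF]-g\nabla\chi[F]\|\lesssim h^2\|g\|_{H^1(\Omega)}.$$

*Proof.* By extension and a partition of unity, we may assume that $g\in H^1_0(D)$ and $\|\nabla g\|_D=1$. Then $\|g-\hat g\|\lesssim h$. Let $\chi=\chi[F]$. Since $|\nabla\chi|\lesssim h$, we have $\|(g-\hat g)\nabla\chi\|\lesssim h^2$.

Write $\hat g\nabla\chi=\nabla w+Z$ with $w\in X_h$ and $Z\perp\nabla X_h$. Extend $\tau_Z$ from $\Omega\cap D$ to $H^1(\mathbb R^2)$ with $\|\nabla\tau_Z\|_{\mathbb R^2}\lesssim\|Z\|$, after subtracting a constant. Then
$$\|Z\|^2=(\hat g\nabla\chi,\nabla^\perp\tau_Z)=-\int\chi\,\nabla g\cdot\nabla^\perp\tau_Z+\mathcal O(h^2\|Z\|).$$
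By (3.11) and (3.5), $\|Z\|\lesssim h^2$.

Next, (2.5) and Poincaré's inequality on $\omega_T$ give $\|\mathcal A(\hat g\nabla\chi)-\hat g\mathcal A\nabla\chi\|\lesssim h^2$. So, for $v\in X_h$ with $\|\nabla v\|=1$,
$$\begin{aligned}\bigl(\mathcal A\nabla(w-\chi[\hat gF]),\nabla v\bigr)&=(\hat g\Sigma,\nabla v)+\mathcal O(h^2)\\&=(g\nabla^\perp\tau_\Sigma,\nabla v)+\mathcal O(h^2)=\int_{\Omega\cap D}\tau_\Sigma\,\nabla g\cdot\nabla^\perp v+\mathcal O(h^2).\end{aligned}$$
There is no boundary term, since $v=0$ on $\partial\Omega$ and $g=0$ on $\partial D$. The last integral is $\mathcal O(h^2)$ by Lemma 3.5(b), Jones's theorem and (3.11). Coercivity gives $\|\nabla(w-\chi[\hat gF])\|\lesssim h^2$, and the lemma follows. ∎

### 3.2. Supercloseness result

Our first result needs no mesh symmetry.

**Theorem 3.7.** (a) *If $u\in H^3(\Omega_*)$, then*
$$\Bigl\|\nabla(\bar u_h-I_hu)-\sum_jg_j\nabla\chi_j\Bigr\|\lesssim h^2\|u\|_{3,*}. \tag{3.12}$$
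(b) *If $u\in W^{2,\infty}(\Omega_*)$, then*
$$\|\nabla(u_h-u_I)\|_\infty\lesssim h\|u\|_{2,\infty,*},\qquad\|u-u_h\|_\infty\lesssim h^2|\log h|\,\|u\|_{2,\infty,*}.$$

*Proof.* Part (a) follows from Lemmas 3.2 and 3.6. Part (b) follows from Lemma 3.2, Theorem 3.4 and $\|u-u_I\|_\infty\lesssim h^2\|u\|_{2,\infty,*}$. This last bound holds by (3.1), because $|u^+-u^-|\lesssim h^2\|u\|_{2,\infty,*}$ where the true and discrete sides differ. ∎

Recall Condition $(\sigma,\alpha)$ from [11, 24]. It asks for a partition $\mathcal T_h=\mathcal T_{h,1}\cup\mathcal T_{h,2}$ with two properties. Adjacent triangles of $\mathcal T_{h,1}$ form quadrilaterals whose opposite sides differ in length by $\mathcal O(h^{1+\alpha})$. The triangles of $\mathcal T_{h,2}$ cover a set $\Omega_2$ of area $\mathcal O(h^\sigma)$. Put
$$\mathcal E=h^{1+\min(\alpha,1)}\|u\|_{3,*}+h\|D^2u\|_{\Omega_2\cap\Omega_*}.$$
On a Cartesian mesh, $\mathcal E=h^2\|u\|_{3,*}$.

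**Theorem 3.8.** *Let $\mathcal T_h$ satisfy Condition $(\sigma,\alpha)$, and let $u\in H^3(\Omega_*)$. Then*
$$\|u_h-u_I\|_h\lesssim\mathcal E+h^{3/2}\|u\|_{3,*}. \tag{3.13}$$
*If also $u\in W^{2,\infty}(\Omega_*)$, then for $t\ge h$*
$$\|\nabla(u_h-u_I)\|_{\{|d|\ge t\}}\lesssim\mathcal E+h^2t^{-1/2}\|u\|_{2,\infty,*}. \tag{3.14}$$
*If moreover $\alpha\ge1$ and $\mathcal T_{h,2}=\emptyset$, then for $1<p\le\infty$*
$$\|\nabla(u_h-u_I)\|_{L^p(\Omega)}\le C_ph^{1+1/p}\bigl(\|u\|_{3,*}+\|u\|_{2,\infty,*}\bigr). \tag{3.15}$$

*Proof.* Away from $\Gamma$ we use the edge cancellation of [3, 24]. For a symmetric matrix $M$, let $q=\frac12x\cdot Mx$ and $b_T(M)=\int_T\nabla(q-I_hq)$. Fix an edge vector $t_e$ for each edge. Then
$$b_T(M)=\sum_{e\subset\partial T}c_{T,e}(M)\,t_e,\qquad c_{T,e}(M)=t_e\cdot\Bigl(\sum_{e'\subset\partial T}t_{e'}t_{e'}^\top\Bigr)^{-1}b_T(M).$$
The coefficient $c_{T,e}(M)$ is smooth and homogeneous of degree two in the edge vectors. It changes sign when $T$ is reflected through the midpoint of $e$. Thus $|c_{T,e}(M)|\lesssim h^2|M|$. If $T,T'\in\mathcal T_{h,1}$ share $e$, then
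$$|c_{T,e}(M)+c_{T',e}(M)|\lesssim h^{2+\alpha}|M|.$$

For $T\not\subset S$, let $M_T$ be the mean Hessian of $u$ on $T$. Then $\int_T\sum_j\hat g_jF_j=\hat\beta\,b_T(M_T)+\mathcal O(h^4|M_T|)$. By (3.3), for $v\in X_h$,
$$(F(u),\nabla v)=\int_S\sum_j\hat g_jF_j\cdot\nabla v+\sum_{T\not\subset S}\ \sum_{e\subset\partial T}\hat\beta\,c_{T,e}(M_T)\,t_e\cdot\nabla v+\mathcal O\bigl(h^2\|u\|_{3,*}\|\nabla v\|\bigr).$$

The quantity $t_e\cdot\nabla v$ is single valued on $e$ and vanishes on $\partial\Omega$. Suppose that $e$ is shared by $T,T'\not\subset S$. Then $|M_T-M_{T'}|\lesssim|u|_{3,T\cup T'}$, and the two values of $\hat\beta$ differ by $\mathcal O(h)$. Use the cancellation above if both triangles are in $\mathcal T_{h,1}$, and the bound $h^2|M|$ otherwise. By Cauchy–Schwarz, all such edges together contribute $\mathcal O(\mathcal E\|\nabla v\|)$.

The integral over $S$ and the edges on $\partial S$ remain. They can be written as $(F^\Gamma,\nabla v)$, where $F^\Gamma\in Y_h$ is supported in $\{|d|\le2h\}$ and $|F^\Gamma|\lesssim h\sum_j|\hat g_j|$. Hence
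$$\|\nabla(\bar u_h-I_hu-\chi[F^\Gamma])\|\lesssim\mathcal E.$$
By (2.2), $\|F^\Gamma\|\lesssim h^{3/2}\|u\|_{3,*}$, which proves (3.13).

Now let $\|u\|_{2,\infty,*}=1$. Then $N(F^\Gamma)\lesssim1$ by (2.2). For $t\ge32h$, cover $\{t\le|d|\le2t\}$ by $\mathcal O(1/t)$ discs of radius $\min(t/8,r_0)$ centred in that set. On each disc, (3.6) gives $\|\nabla\chi[F^\Gamma]\|_{B}\lesssim h^2$. Summing over the discs and over dyadic $t$ proves (3.14). For $t<32h$, it follows from $\|F^\Gamma\|\lesssim h^{3/2}$.

For $p\ge2$, (3.15) follows by interpolating between (3.13) and Theorem 3.7(b). For $1<p<2$, Hölder's inequality and (3.14) bound the $L^p$ norm on $\{t\le|d|\le2t\}$ by a multiple of $h^2t^{1/p-1}$. Sum over dyadic $t\ge h$, and use Theorem 3.7(b) on $\{|d|\le h\}$. ∎

**Remark 3.1.** Since $\|D^2u\|_{\Omega_2\cap\Omega_*}\lesssim h^{\sigma/2}\|u\|_{2,\infty,*}$, (3.13) contains the supercloseness estimate of [11] in the present setting. Estimate (3.14) shows that on Cartesian meshes the lost half order is confined to a layer at $\Gamma$.

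### 3.3. Superconvergence results

Fix a large constant $K$. To each element $T$ we attach one or two discs $B_T^s$ of radius $Kh$, with centres $y_T^s$.

- If $|d(x_T)|\le\delta$, take the two points $y_T^\pm$ on the normal line through $x_T$ with $d(y_T^\pm)=\pm(|d(x_T)|+2Kh)$. They are mirror images of each other.
- Otherwise $T\subset\Omega^s$ for one $s$. Take a single disc $B_T^s\subset\Omega^s$ at distance $\mathcal O(Kh)$ from $T$, which is possible by the interior cone condition.

Let $B_T$ be the union of these discs. Let $q$ consist of one quadratic polynomial $q^s$, modulo constants, for each disc. Guided by (3.12), define on $B_T^s$
$$\mathcal M_Tq=\nabla I_hq^s+\sum_{j=(s',\gamma)}\partial^\gamma q^{s'}(y_T^{s'})\,\xi^{s'}\nabla\chi_j.$$
If there is no disc for the side $s'$, then $\xi^{s'}=0$ on $B_T$ and those terms are omitted.

For $v\in V_h$, the recovered gradient is
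$$R_hv=\nabla q_T^s\ \text{ on }T\cap\Omega^s,\qquad q_T=\operatorname*{arg\,min}_q\|\nabla\bar v-\mathcal M_Tq\|_{B_T}. \tag{3.16}$$
Each fit has at most ten unknowns and uses a bounded number of nodal values of $v$.

**Theorem 3.9.** *Let $\mathcal T_h$ be quasi-uniform and satisfy* (H). *There is $K_0$ such that, for each fixed $K\ge K_0$ and all sufficiently small $h$, (3.16) defines a linear operator $R_h$. If the solution of (2.1) belongs to $H^3(\Omega_*)$, then*
$$\|\nabla u-R_hu_h\|\lesssim h^2\|u\|_{3,*}.$$

*Proof. Stability.* On $B_T^s$,
$$\|\nabla q^s\|_{B_T^s}\simeq Kh\bigl(|\nabla q^s(y_T^s)|+Kh|D^2q^s|\bigr),\qquad|\nabla(q^s-I_hq^s)|\lesssim h|D^2q^s|.$$
Also $|\nabla\chi_j|\lesssim h$ by Lemma 3.2 and Theorem 3.4. None of these constants depends on $K$. Hence
$$\|\mathcal M_Tq-\nabla q\|_{B_T}\le C(K^{-1}+h)\|\nabla q\|_{B_T}\le\tfrac12\|\nabla q\|_{B_T}$$
for large $K$ and small $h$. So the minimizer is unique and linear in $v$. Since $\mathcal M_Tq_T$ is an orthogonal projection of $\nabla\bar v$, every competitor $p$ satisfies
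$$\|\nabla(q_T-p)\|_{B_T}\le2\|\nabla\bar v-\mathcal M_Tp\|_{B_T}. \tag{3.17}$$
From now on, constants may depend on $K$.

*Consistency.* Let $\tilde B_T^s$ be a disc of radius $\mathcal O(h)$ centred at $y_T^s$. Choose it to contain the elements meeting $B_T^s$, the mirror image of the other disc if there is one, and $T$ if $T$ meets $\Omega^s$. These discs have bounded overlap, because the reflection is bi-Lipschitz.

Let $p^s$ be the averaged Taylor polynomial of degree two of $u^s$ on $\tilde B_T^s$. Put $U_T=\sum_s\|u^s\|_{3,\tilde B_T^s}$. The Bramble–Hilbert lemma gives
$$\|\nabla(u^s-p^s)\|_{\tilde B_T^s}+\|\nabla I_h(u^s-p^s)\|_{B_T^s}\lesssim h^2U_T,$$
$$\|\partial^\gamma u^s-\partial^\gamma p^s(y_T^s)\|_{\tilde B_T^s}\lesssim hU_T\qquad(1\le|\gamma|\le2).$$

Let $\mathcal R$ be the field inside the norm in (3.12). The elements meeting $B_T^s$ lie in $\overline{\Omega^s}$, so on $B_T^s$
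$$\nabla\bar u_h-\mathcal M_Tp=\mathcal R+\nabla I_h(u^s-p^s)+\sum_{j=(s',\gamma)}\xi^{s'}\bigl(\partial^\gamma u^{s'}(x^{s'})-\partial^\gamma p^{s'}(y_T^{s'})\bigr)\nabla\chi_j.$$
Use $|\nabla\chi_j|\lesssim h$, and change variables by the reflection when $s'\ne s$. This gives
$$\|\nabla\bar u_h-\mathcal M_Tp\|_{B_T}\lesssim\|\mathcal R\|_{B_T}+h^2U_T.$$

By (3.17) and the equivalence of norms on polynomials,
$$\|\nabla u-R_hu_h\|_T\lesssim\|\mathcal R\|_{B_T}+h^2U_T.$$
Squaring, summing over $T$ and applying (3.12) finishes the proof. ∎

**Corollary 3.10.** *Under the hypotheses of Theorem 3.9, suppose that $\|\nabla(u-u_h)\|\ge c(u)h$ with $c(u)>0$. Then the estimator $\eta_h=\|\beta^{1/2}(R_hu_h-\nabla u_h)\|$ satisfies*
$$\left|\frac{\eta_h}{\|\beta^{1/2}\nabla(u-u_h)\|}-1\right|\lesssim\frac{\|u\|_{3,*}}{c(u)}\,h.$$

*Proof.* Apply the triangle inequality and Theorem 3.9. ∎

The corresponding rate in [11] is at most $h^{1/2}$ and requires Condition $(\sigma,\alpha)$.

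## 4. Examples

Both examples are analytic; no computations are reported. In both, $\beta^+$ and $\beta^-$ are constants.

**Example 4.1 (the orders in (3.13) and (3.15) are sharp).** Let $\beta^+\ne\beta^-$, and let $\Gamma$ be any smooth simple closed curve. Consider meshes that satisfy (H) and consist of squares of side $k=h/\sqrt2$, cut along the direction $(1,1)$. Take $u=2\zeta d^2/\beta$, where $\zeta$ is a smooth cutoff equal to $1$ near $\Gamma$. This piecewise smooth function satisfies the jump conditions. We claim that, for all small $h$,
$$\|\nabla(u_h-u_I)\|_{L^p(\Omega)}\ge c\,h^{1+1/p},\qquad1\le p\le\infty. \tag{4.1}$$

*A model computation.* On the unit grid, let $s=X-Y$ and $t=X+Y$. Take $\Omega^\pm=\{\pm t>0\}$ and $U=t^2/\beta$, whose load is $-4$. Let $\phi$ be the IFE basis function of the node $(1,0)$, and put $b=\beta^++\beta^-$.

Two of the six triangles at this node are cut. On the one with vertices $(0,0)$, $(1,0)$, $(0,-1)$,
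$$\phi=\frac{\beta^+s+\beta^+\beta^-\,t/\beta}{b},\qquad U_I=\frac{2s+(\beta^--\beta^+)\,t/\beta}{b}.$$
On the other, replace $s$ by $2-s$. Thus $\phi$ and $U_I$ are continuous, and all edge terms vanish.

Each cut triangle contributes $\frac12$ to $a_h(U_I,\phi)$ and $\frac16+\frac{\beta^+-\beta^-}{12b}$ to $\int\phi$. The four uncut triangles contribute $-\frac32,-\frac32,-1,-1$ to $a_h(U_I,\phi)$, and $\frac16$ each to $\int\phi$. Therefore
$$(-4,\phi)-a_h(U_I,\phi)=-\frac{2(\beta^+-\beta^-)}{3(\beta^++\beta^-)}\ne0. \tag{4.2}$$

*The curved interface.* Choose a point $P\in\Gamma$ at which $x_1+x_2$ is maximal and near which it is not constant on $\Gamma$. After exchanging the names of the two sides if necessary, $\nabla d(P)=(1,1)/\sqrt2$.

For small $\varepsilon>0$, the arc of length $\varepsilon$ centred at $P$ crosses at least $c_\varepsilon/k$ of the lines of nodes parallel to $(1,-1)$. On each such line, take a node $O$ within distance $k$ of the arc. Then $|d(O)|\lesssim(\varepsilon+k)k$.

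Use the variables $(X,Y)=(x-O)/k$, and let $\varepsilon,k\to0$. Uniformly in $O$ and on bounded sets, $d/k\to t/\sqrt2$ in $C^1$, $u/k^2\to U$ and $f\to-4$.

By (2.3) and (2.4), $u_I/k^2$ and the basis function $\phi_z$ of the node $z=O+(k,0)$ converge uniformly to $U_I$ and $\phi$. Their rescaled gradients converge boundedly almost everywhere. This includes the elements that are not cut in the limit, since there the rescaled $\psi_T$ tends to zero in the same sense. Every edge term contains a jump that tends to zero.

Hence $k^{-2}a_h(u_h-u_I,\phi_z)$ tends to the number in (4.2). Fix $\varepsilon$ small enough. Then $|a_h(u_h-u_I,\phi_z)|\gtrsim h^2$ at $\gtrsim1/h$ distinct nodes $z$. By (2.5), $|\nabla(u_h-u_I)|\gtrsim h$ on an element within distance $2h$ of each of them. These elements have total area $\gtrsim h$, which proves (4.1).

**Example 4.2 (the order in Theorem 3.9 is sharp).** Let $\varphi\ne0$ be a smooth bump with support so small that $\varphi((x-x_T)/h)$ is supported inside $T$ for every $T$. Put
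$$u=h^3\sum_{T\not\subset S}\varphi\bigl((x-x_T)/h\bigr).$$
Then $\|u\|_{3,*}\simeq1$ and $\|\nabla u\|\simeq h^2$. For $v\in V_h$, the field $\beta\nabla v$ is constant on each of these elements, so $a_h(u,v)=0$. Thus $u$ and $-u$ both have the discrete solution $u_h=0$. Any approximation of the gradient computed from $u_h$ has error $\gtrsim h^2\|u\|_{3,*}$ for one of them.

## 5. Conclusion

The order $3/2$ of [11] is the true order of supercloseness for the PPIFE method, so an argument based on supercloseness alone cannot give more. The leading error, however, is a combination of ten correctors. Including them in the local fit gives a recovered gradient of the optimal order $2$. This holds for the symmetric, incomplete and nonsymmetric methods, without the parallelogram condition and without $W^{2,\infty}$ regularity.

The price is ten solves with the PPIFE matrix, performed once for a given mesh and coefficient, and a second, mirrored patch for elements within distance $\delta$ of $\Gamma$. Our constants depend on the contrast $\beta^+/\beta^-$. We have not treated graded meshes, nonhomogeneous jumps, or interfaces that reach the boundary.
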